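\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
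\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{Recovering $A_\infty$ structures and rational homotopy types from Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the rational homotopy type of a nilpotent space $X$ of finite type is determined by its cohomology algebra and by which ordinary Massey products of the spaces $X\times SU(N)$ contain zero. For a simply connected finite complex, two such products suffice. The analogous data determine the $A_\infty$ structure on the cohomology of any connected rational differential graded algebra of finite type. Over a finite field they determine exactly the underlying ring spectrum.
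\end{abstract}

\section{Introduction}

The cohomology $H$ of a differential graded algebra (DGA) $A$ carries two kinds of higher structure. The older one consists of the Massey products $\langle x_1,\dots,x_n\rangle\subseteq H$ \cite{Massey,May}, the standard tool for telling apart two spaces with the same cohomology. The other is Kadeishvili's minimal $A_\infty$ structure \cite{Kad,Keller}. It determines $A$ up to quasi-isomorphism and, when $A$ consists of the rational cochains of a nilpotent space of finite type, it determines the rational homotopy type \cite{CPRW}.

The two are often said to contain the same information. Buijs, Moreno-Fern\'andez and Murillo \cite{BMM} examined one direction of this claim. They showed that each element of a Massey product is, up to sign, a value of $m_n$ for a suitable $A_\infty$ structure, and, correcting \cite{LPWZ}, that a structure chosen in advance may miss the product. The other direction asks whether the Massey products determine the $A_\infty$ structure, and as it stands the answer is no. There are non-formal simply connected spaces all of whose Massey products vanish; see \cite{FMM} for a recent example, and \cite{Pos} for the related gap between formality and quasi-formality.

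In this paper we show that the answer becomes yes after multiplying by odd spheres. It is not even necessary to know the values of the products, only which of them contain zero. Recall that $SU(N)$ is rationally $S^3\times S^5\times\dots\times S^{2N-1}$.

\begin{thm}[Corollary \ref{spaces}]
Two connected nilpotent spaces $X$, $Y$ of finite type have the same rational homotopy type if and only if there is an algebra isomorphism $\varphi\colon H^*(X;\Q)\to H^*(Y;\Q)$ such that, for all $N$ and all homogeneous $x_1,\dots,x_n\in H^*(X\times SU(N);\Q)$,
$$0\in\langle x_1,\dots,x_n\rangle\iff 0\in\langle(\varphi\otimes1)x_1,\dots,(\varphi\otimes1)x_n\rangle .$$
\end{thm}

This follows from a result on associative DGA's. Let $\Lambda=\Lambda(e_3,e_5,\dots)$ be the cohomology of $SU$, and call the Massey products of $A\otimes\Lambda$ the \emph{stable Massey products} of $A$. A product \emph{vanishes} if it contains zero.

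\begin{thm}[Theorem \ref{main}]
Let $A$, $B$ be connected rational DGA's of finite type. An algebra isomorphism $\varphi\colon H(A)\to H(B)$ preserves and reflects the vanishing of stable Massey products if and only if, for some $\mu\in\Q^\times$, the map $x\mapsto\mu^{|x|}\varphi(x)$ extends to an isomorphism of minimal $A_\infty$ structures. Over a finite field the same holds with equivalences of ring spectra in place of $A_\infty$ isomorphisms.
\end{thm}

The proof gives a converse to the classical obstruction to formality: every non-formal space with finite Betti numbers has a defined, non-vanishing Massey product in some $X\times SU(N)$ (Theorem \ref{formal}). For finite complexes it also shows that very few products are needed.

\begin{thm}[Theorem \ref{two}]
A simply connected finite complex $X$ is characterized up to rational equivalence, among those with the same cohomology algebra, by the vanishing of one Massey product of some $X\times SU(N)$ and the non-vanishing of another. If $X$ is formal, the first condition alone suffices.
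\end{thm}

The spheres cannot be dispensed with, even if matric products are allowed: Example \ref{ex} is a non-formal DGA whose defined matric Massey products all vanish. Our arguments use compactness, and give no bound on $N$ or on the length of the products.

Other complete sets of invariants are known, each using data beyond the classical products. Deligne, Griffiths, Morgan and Sullivan \cite{DGMS} characterize formality by a ``uniform'' vanishing, expressed as a condition on the minimal model. Halperin and Stasheff \cite{HS} give an obstruction theory for realizing a cohomology isomorphism. Blanc \cite{Blanc} and Blanc and Sen \cite{BS} distinguish homotopy types by higher operations built from resolutions. Crowley and Nordstr\"om \cite{CN} classify highly connected manifolds rationally by a refinement of the triple product.

The proof has two parts. In \S2 we show that the problem of making a finite homotopy commutative diagram of free $A$-modules coherent is equivalent to the vanishing of one stable Massey product. That Massey products are special cases of such problems is well known, see \cite{DKS,BBG}; the point here is the converse. In \S3 we reconstruct $A$ from the knowledge of which of these problems can be solved. One step of this reconstruction is borrowed from the theory of synthetic spectra \cite{Pst}.

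\subsection{Preliminaries}\label{pre}

The ground field $\K$ is $\Q$ or a finite field. Gradings are upper and the Koszul sign rule applies. DGA's are unital and concentrated in degrees $\ge0$. A DGA is \emph{connected} if $H^0=\K$, and \emph{of finite type} if each $H^n$ is finite dimensional. For a nonzero scalar $\mu$ we write $\mu^{\deg}$ for the automorphism $x\mapsto\mu^{|x|}x$ of a graded algebra.

\paragraph{Massey products.} Put $\bar a=(-1)^{|a|+1}a$. A \emph{defining system} for a sequence $\bx=(x_1,\dots,x_n)$ of homogeneous classes of a DGA $B$, $n\ge3$, consists of elements $a_{ij}$, for $0\le i<j\le n$ and $(i,j)\neq(0,n)$, such that $a_{l-1,l}$ represents $x_l$ and
\begin{equation}\label{ds}
da_{ij}=\sum_{i<l<j}\bar a_{il}a_{lj}.
\end{equation}
The set $\langle\bx\rangle$ consists of the resulting classes $[\sum_l\bar a_{0l}a_{ln}]$. It is \emph{defined} if it is nonempty and \emph{vanishes} if it contains $0$. Both properties are invariant under quasi-isomorphisms, and under multiplication of the $x_l$ by nonzero scalars \cite{May}. A defined product has $x_lx_{l+1}=0$ for all $l$. In a formal DGA this condition implies that the product vanishes.

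We use the familiar Maurer--Cartan form of these notions \cite{BT}. Let $\ft$ be a $\Z$-graded algebra without unit, with a second grading by positive \emph{weights}. A \emph{twisting element} of $\ft\otimes B$ is an element $\alpha$ of degree $1$ with $d\alpha+\alpha^2=0$. Its \emph{leading class} is the cohomology class of its part of weight one. Let $\fn$ have basis $\epsilon_{ij}$, $0\le i<j\le n$, where $\epsilon_{ij}$ has weight $j-i$, $|\epsilon_{l-1,l}|=1-|x_l|$, and the only nonzero products are $\epsilon_{il}\epsilon_{lj}=\epsilon_{ij}$. Up to signs depending only on degrees, the equation for a twisting element of $\fn\otimes B$ is \eqref{ds} for all $i<j$. Hence $\langle\bx\rangle$ vanishes if and only if $\fn\otimes B$ has a twisting element with leading class $\sum\epsilon_{l-1,l}\otimes x_l$. It is defined if and only if there is one modulo weight $n$.

\begin{definition}
Let $\Lambda=\Lambda(e_3,e_5,\dots)$, with $|e_k|=k$ and zero differential. The \emph{stable Massey products} of $B$ are the Massey products of $B\otimes\Lambda$.
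\end{definition}

The symbol $\Lambda'$ denotes a subalgebra generated by finitely many of the $e_k$. It is a retract of $\Lambda$, so for classes in $H(B)\otimes\Lambda'$ being defined and vanishing can be tested in $B\otimes\Lambda'$. We write $\varphi$ for $\varphi\otimes1$.

\paragraph{Diagrams.} We identify a dg category with its dg nerve, an $\infty$-category \cite[\S1.3.1]{HA}. A map from an ordered simplicial complex to the dg nerve assigns an object to each vertex, and a morphism of degree $1-r$ to each $r$-simplex, $r\ge1$, going from its first vertex to its last. The differential of this morphism is a signed sum of the morphisms assigned to the inner faces, and of the composites of those assigned to complementary front and back faces.

If $\cC$ is a small graded $\K$-linear category with finite dimensional morphism spaces, then $\cC\otimes B$ is a dg category whose homotopy category depends only on $H(B)$. Let $\cV$ be the category of finite dimensional graded vector spaces and linear maps of all degrees, replaced by a small equivalent one, and put
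$$\cF(B)=\cV\otimes B,\qquad\cG(H)=h\cF(H).$$
Thus $\cF(B)$ is the $\infty$-category of finite sums of shifts of the $B$-module $B$. Its homotopy category is $\cG(H(B))$, the ordinary category of finitely generated graded free $H(B)$-modules. An algebra map $\varphi\colon H\to H(B)$ induces a functor $\cG(H)\to\cG(H(B))$, again denoted by $\varphi$.

A \emph{diagram} is a map $D$ from a simplicial set $S$ to the nerve of $h(\cC\otimes B)$. It \emph{lifts to $B$} if it factors through $\cC\otimes B$. It is \emph{finite of dimension $n$} if $S$ is a finite ordered simplicial complex of dimension $n$. Finite diagrams of dimension at most $2$ always lift.

We shall use three standard facts.

\medskip\noindent\textbf{(A)} A map $\lambda\colon S'\to S$ is a \emph{localization} if, for some set $W$ of edges of $S'$ and every $\infty$-category $\cD$, it identifies $\Fun(S,\cD)$ with the full subcategory of $\Fun(S',\cD)$ of the functors inverting $W$. The last vertex map $\operatorname{Sd}S\to S$ is a localization, and every $S$ admits a localization from the nerve of a poset \cite[Prop.~6.3.7.2, Thm.~6.3.7.1]{Ker}.

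For such a $\lambda$, a diagram $D$ lifts if and only if $D\lambda$ does. Indeed, a lift of $D\lambda$ inverts $W$, as this can be checked in the homotopy category. It therefore comes from a lift of a diagram isomorphic to $D$, and $\Fun(S,\cD)\to\Fun(S,h\cD)$ is an isofibration.

\medskip\noindent\textbf{(B)} A DGA $B$ has an underlying ($E_1$) ring spectrum, with $\pi_{-n}=H^n(B)$ and with the same $\infty$-category $\Mod_B$ of modules. By a \emph{ring map} between DGA's we mean a map of their ring spectra. Over $\Q$, every ring map is represented by a zigzag of DGA morphisms whose backward arrows are quasi-isomorphisms \cite{Shipley}, \cite[Prop.~7.1.4.6]{HA}, and hence by an $A_\infty$ morphism \cite{Keller}. Over a finite field, equivalences of ring spectra are the topological equivalences of \cite{DS}.

\medskip\noindent\textbf{(C)} For a small additive $\infty$-category $\mathcal A$, let $\cS(\mathcal A)$ be the stable $\infty$-category of product preserving functors from $\mathcal A^{op}$ to spectra. The Yoneda functor $y\colon\mathcal A\to\cS(\mathcal A)$ is given by connective mapping spectra, and $\map(yP,X)=X(P)$. Every functor from $\mathcal A$ to a presentable stable $\infty$-category which preserves finite sums extends uniquely along $y$ to a colimit preserving functor \cite[Prop.~5.5.8.15]{HTT}, \cite[Cor.~1.4.4.5]{HA}; see also \cite[\S2]{Pst}.

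\section{Encoding diagrams as Massey products}

We first turn a lifting problem into a Maurer--Cartan equation. Let $\cP$ be the poset of nonempty faces of a finite simplicial complex of dimension $\le n$. Let $H$ be a graded algebra and $D\colon\cP\to\cG(H)$ a functor, with $D(\sigma)=E_\sigma$. Take an exterior variable $z_v$ of degree $1$ for each vertex $v$, and for a set $T$ of vertices let $z_T$ be the corresponding monomial. With $E=\bigoplus E_\sigma$, put
$$\ft=\bigoplus_{\sigma\subsetneq\tau}z_{\tau\setminus\sigma}\otimes\Hom(E_\sigma,E_\tau)\subseteq\Lambda(z)\otimes\End(E),\qquad
\xi=\sum_{\sigma,v}z_v\otimes D(\sigma\subset\sigma\cup v)\in\ft\otimes H.$$
This $\ft$ is a subalgebra, with weight the cardinality of $\tau\setminus\sigma$.

\begin{lemma}\label{mc}
Let $B$ be a DGA and $\varphi\colon H\to H(B)$ an algebra map. Then $\varphi D$ lifts to $B$ if and only if $\ft\otimes B$ has a twisting element with leading class $\varphi\xi$. If $\varphi D$ lifts over the $(n-1)$-skeleton of the nerve $N\cP$, there is such an element modulo weight $n$.
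\end{lemma}

\begin{proof}
Let $\Omega$ be the dg category with objects $\cP$, free on morphisms $\omega_{\tau\sigma}\colon\sigma\to\tau$ of degree $1-|\tau\setminus\sigma|$ for $\sigma\subsetneq\tau$, with the differential for which $\sum z_{\tau\setminus\sigma}\otimes\omega_{\tau\sigma}$ is a twisting element. Twisting elements of $\ft\otimes B$ are the same as dg functors $\Omega\to\cF(B)$ sending $\sigma$ to $E_\sigma$.

Every set between $\sigma$ and $\tau$ is a face. Therefore $\Omega(\sigma,\tau)$ is the part of multidegree $\tau\setminus\sigma$ of the cobar complex computing $\operatorname{Ext}_{\Lambda(z)}(\K,\K)$, which is a polynomial algebra on generators of total degree zero. So $\Omega$ is a free resolution of the linearization $\K\cP$ of $\cP$.

On the other hand, maps $N\cP\to\cF(B)$ are dg functors out of the dg category $\Omega'$ which is free on the nondegenerate simplices of positive dimension of $N\cP$. This is the cobar-bar resolution of $\K\cP$. Both resolutions map onto $\K\cP$ by surjective quasi-isomorphisms. By induction on generators there are then dg functors $\Omega\to\Omega'$ and $\Omega'\to\Omega$ over $\K\cP$, and the first claim follows. For the second, note that $\Omega'(\sigma,\tau)$ involves only simplices of dimension at most $|\tau\setminus\sigma|$.
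\end{proof}

The algebra $\ft$ is far from being an algebra $\fn$ of triangular matrices. The next result shows that, for the purpose of finding twisting elements, it can be replaced by $\fn\otimes\Lambda'$.

\begin{theorem}\label{encode}
Let $H$ be a graded algebra and $D\colon L\to\cG(H)$ a finite diagram of dimension $\le n$, with $n\ge3$. There is a sequence $\bx=(x_1,\dots,x_n)$ in $H\otimes\Lambda$ such that, for every DGA $B$ and every algebra map $\varphi\colon H\to H(B)$:
\begin{itemize}
\item[(i)] $\langle\varphi\bx\rangle$ vanishes if and only if $\varphi D$ lifts to $B$;
\item[(ii)] $\langle\varphi\bx\rangle$ is defined if all finite diagrams of dimension $<n$ in $\cG(H(B))$ lift to $B$.
\end{itemize}
The generators of $\Lambda$ occurring in $\bx$ can be taken of degree above any given bound.
\end{theorem}

\begin{proof}
By (A) we may replace $D$ by its composite with $N\cP=\operatorname{Sd}L\to L$, where $\cP$ is the face poset of $L$. Let $\ft$ and $\xi$ be as above. Choose a homogeneous basis of each $E_\sigma$ and call its elements \emph{cells}. A cell $c$ has a face $\sigma(c)$ and a \emph{level} $\ell(c)=n-\dim\sigma(c)$. Write $E_{bc}\in\End(E)$ for the matrix unit taking $c$ to $b$.

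\emph{Step 1: an embedding.} For each cell $c$ let $r_c\in\{2,3\}$ have the parity of $|c|$. Introduce odd variables $\theta_{c,1},\dots,\theta_{c,r_c}$ of level $\ell(c)$, and let $u_c$ be their product. If the number of variables of level $l$ is odd, add one more, $\theta_l$. Let $\Lambda_D$ be the exterior algebra on all these variables and the $z_v$.

The product $w_l$ of the variables of level $l$ is even. Let $u_c^*$ be the monomial complementary to $u_c$ in its level, with the sign for which $u_cu_c^*=w_{\ell(c)}$. Then $u_cu_b^*=0$ if $b\ne c$ have the same level. Declare the $\epsilon_{ij}$ to be even and define $\iota\colon\ft\to\fn\otimes\Lambda_D$ by
$$\iota\bigl(z_{\sigma(b)\setminus\sigma(c)}\otimes E_{bc}\bigr)=\epsilon_{ij}\otimes z_{\sigma(b)\setminus\sigma(c)}\,u_b^*\,w_{i+1}\cdots w_{j-1}\,u_c,\qquad i=\ell(b),\quad j=\ell(c).$$
This map is injective and preserves weights. It is multiplicative, by the relations just noted and because $u_b^*w_{i+1}\cdots w_{j-1}u_c$ has the parity of $E_{bc}$.

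Assign provisional degrees as follows. The $z_v$ and $\theta_l$ have degree $1$, the $\theta_{c,s}$ have any odd degrees with sum $-|c|$, and $|\epsilon_{ij}|=-\sum_{i\le l<j}|w_l|$. Then $\iota$ preserves degrees.

\emph{Step 2: a multigrading.} Let $G$ be the free abelian group on symbols $\zeta_v$, $t_l$, $\eta_l$ and $g_{c,s}$, where $1\le s<r_c$. Put $\zeta_T=\sum_{v\in T}\zeta_v$. Define a $G$-grading $[\,\cdot\,]$ of $\fn\otimes\Lambda_D$ by
\begin{gather*}
[z_v]=\zeta_v,\qquad[\theta_l]=\eta_l,\qquad[\theta_{c,s}]=g_{c,s}\quad(s<r_c),\\
[\theta_{c,r_c}]=t_{\ell(c)}+\zeta_{\sigma(c)}-\sum_{s<r_c}g_{c,s},\qquad[\epsilon_{ij}]=t_i-t_j-\sum_{i\le l<j}[w_l].
\end{gather*}
We claim that the part of multidegree zero is $\iota(\ft)$. It contains $\iota(\ft)$ because $[u_c]=t_{\ell(c)}+\zeta_{\sigma(c)}$.

Conversely, let $\epsilon_{ij}\otimes m$ have multidegree zero, with $m$ a monomial. The coefficients of the $g_{c,s}$ show that $m$ contains all or none of the factors of each $u_c$. Those of the $\eta_l$ show that it contains a variable $\theta_l$ exactly when $i\le l<j$. Those of the $t_l$ show that it contains all the $u_c$ of level $i$ but one, all those of the levels between $i$ and $j$, one of level $j$, and no others. Thus $m=\pm z_Tu_b^*w_{i+1}\cdots w_{j-1}u_c$. Finally, the coefficients of the $\zeta_v$ give $\zeta_T=\zeta_{\sigma(b)}-\zeta_{\sigma(c)}$. Hence $\sigma(c)\subset\sigma(b)$ and $T=\sigma(b)\setminus\sigma(c)$, which proves the claim.

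\emph{Step 3: the actual degrees.} Consider the additive maps $h\colon G\to\Z$ which are positive on the multidegrees of the generators of $\Lambda_D$ and satisfy $h(t_0)<\dots<h(t_n)$. They are the lattice points of a nonempty open cone, as one sees by taking the $h(t_l)$ large. Choose one which is injective on the finite set formed by $0$, the multidegrees of the generators, and the multidegrees occurring in $\fn\otimes\Lambda_D$.

For a large even integer $M$, add $Mh([a])$ to the provisional degree of each multihomogeneous element $a$. The map $\iota$ still preserves degrees. The generators of $\Lambda_D$ now have distinct odd degrees, as large as we please, so $\Lambda_D$ is one of the subalgebras $\Lambda'\subset\Lambda$. Moreover, every monomial of $\fn\otimes\Lambda_D$ with $h>0$ has degree $>1$. Define the $x_l$, which have positive odd degree, by
$$\iota\xi=\sum_l\epsilon_{l-1,l}\otimes x_l,\qquad x_l\in\Lambda_D\otimes H\cong H\otimes\Lambda_D.$$

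\emph{Step 4: conclusion.} Applying $\iota$ to the twisting elements given by Lemma \ref{mc} proves (ii) and the ``if'' part of (i).

Suppose now that $\langle\varphi\bx\rangle$ vanishes, and let $\alpha\in\fn\otimes\Lambda_D\otimes B$ be a twisting element with leading class $\iota\varphi\xi$. Since $B$ is concentrated in degrees $\ge0$, only monomials of $\fn\otimes\Lambda_D$ of degree $\le1$ occur in $\alpha$, and these have $h\le0$. The monomials with $h\le0$ span a subalgebra, in which those with $h<0$ span an ideal. By Step 2 the quotient is $\ft$. The image of $\alpha$ in $\ft\otimes B$ is a twisting element with leading class $\varphi\xi$, so $\varphi D$ lifts by Lemma \ref{mc}.
\end{proof}

By the last sentence of the theorem, a finite diagram in $\cG(H\otimes\Lambda')$ is also encoded by a sequence in $H\otimes\Lambda$.

\begin{remark}\label{cube}
In the other direction, let $x_lx_{l+1}=0$ for all $l$. On the face poset of $\Delta^n$, place free modules of rank one at the faces $\{0,\dots,j\}$, join them by the maps $x_n,\dots,x_1$, and place zero at all other faces. For this diagram $\ft\cong\fn$. By Lemma \ref{mc} it lifts if and only if $\langle\bx\rangle$ vanishes. With modules of higher rank, the same applies to matric Massey products.
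\end{remark}

\section{Recovering $A_\infty$ structures}

Fix a connected DGA $A$ of finite type, with cohomology $H$. A \emph{marked DGA} is a DGA $B$ together with an algebra isomorphism $\varphi\colon H\to H(B)$.

Theorem \ref{encode} handles finite diagrams, and we pass to infinite ones by means of ultraproducts. Let $(B_i,\varphi_i)_{i\in I}$ be marked DGA's and $\cU$ an ultrafilter on $I$. Let $B_\cU$ be the DGA whose elements of degree $n$ are the families in $\prod B_i^n$, two of them being identified when they agree for almost all $i$, that is, on a set belonging to $\cU$. Its cohomology is the ultraproduct of the $H(B_i)$. In particular $H^0(B_\cU)$ is a field $\K_\cU$, central in $H(B_\cU)$, and the $\varphi_i$ define an injective algebra map $\varphi_\cU\colon H\to H(B_\cU)$. A solution in $B_\cU$ of a finite system of equations gives solutions in almost all $B_i$.

\begin{lemma}\label{ultra}
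Let $D\colon S\to h(\cC\otimes H)$ be any diagram. There are finite ordered simplicial complexes $L_i$ with maps $L_i\to S$, $i\in I$, and an ultrafilter $\cU$ on $I$ with the following property. If $(B_i,\varphi_i)$ are marked DGA's and each $\varphi_iD|_{L_i}$ lifts to $B_i$, then $\varphi_\cU D$ lifts to $B_\cU$.
\end{lemma}

\begin{proof}
By (A) we may assume that $S$ is the nerve of a poset. Let $I$ be the set of its finite subposets, and let $L_i$ be the nerve of $i$. Choose $\cU$ containing the set $\{i\in I\mid q\in i\}$ for every element $q$. Each simplex of $S$ lies in almost all $L_i$, so the given lifts assign to it a morphism of $\cC\otimes B_\cU$. These morphisms satisfy the equations of the dg nerve, and those on the edges represent the prescribed classes.
\end{proof}

\begin{definition}
A DGA $B$ is \emph{unobstructed} if, for every $\Lambda'$, every finite diagram in $\cG(H(B)\otimes\Lambda')$ lifts to $B\otimes\Lambda'$. Otherwise it is \emph{obstructed}.
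\end{definition}

The two cases need different arguments. In the first, a diagram which does not lift is what forces the functor we construct to be nondegenerate.

\begin{proposition}\label{obs}
Suppose that $A$ is obstructed. Then it has a stable Massey product $\langle\by\rangle$ which is defined and does not vanish, and a family $\langle\bx^i\rangle$, $i\in I$, of vanishing ones, for which the following holds with a suitable ultrafilter $\cU$. If $(B_i,\varphi_i)$ are marked DGA's such that $\langle\varphi_i\bx^i\rangle$ vanishes and $\langle\varphi_i\by\rangle$ does not, then there is a ring map $A\to B_\cU$ inducing $\mu^{\deg}\varphi_\cU$ for some $\mu\in\K_\cU^\times$.
\end{proposition}

\begin{proof}
Choose $\Lambda'$ such that some finite diagram does not lift to $A'=A\otimes\Lambda'$. This remains true if $\Lambda'$ is enlarged, so we may assume that $e_3,e_5\in\Lambda'$. Let $D_0\colon L_0\to h\cF(A')$ be such a diagram of least dimension $n$; then $n\ge3$. Let $\by$ encode $D_0$ as in Theorem \ref{encode}. The product $\langle\by\rangle$ is defined by part (ii), and does not vanish by part (i).

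Apply Lemma \ref{ultra} to the projection $S=\cF(A')\to h\cF(A')$, and let $\bx^i$ encode its restriction to $L_i$. This diagram lifts to $A'$ tautologically, so $\langle\bx^i\rangle$ vanishes. Given $(B_i,\varphi_i)$ as in the statement, put $B'=B_\cU\otimes\Lambda'$. We obtain a functor
$$F\colon\cF(A')\longrightarrow\cF(B')$$
which induces $\varphi_\cU$ on homotopy categories. In particular $F$ preserves zero objects and finite sums.

\emph{The scalar $\gamma$.} Applying $F$ to the square which defines the suspension gives a natural map $c\colon\Sigma F(P)\to F(\Sigma P)$. On homotopy categories the suspension is the shift, which commutes with $\varphi_\cU$. So at $P=A'[j]$ the map $c$ is multiplication by a scalar $\gamma_j\in\K_\cU$. Naturality with respect to the nonzero morphisms $e_3$ and $e_5$ gives $\gamma_j=\gamma_{j+3}=\gamma_{j+5}$. Thus $c$ is multiplication by a single scalar $\gamma$.

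We claim that $\gamma\neq0$. For $k\ge1$ we have $\pi_k\Map(P,P')=[\Sigma^kP,P']$, and $F$ acts on this group as $\gamma^k\varphi_\cU$. Since $F$ is additive, this holds at every base point. Suppose that $\gamma=0$. By the minimality of $n$, the diagram $D_0$ lifts to $A'$ over the $(n-1)$-skeleton of $L_0$. The obstruction to extending this lift over an $n$-simplex is a map from $S^{n-2}$ to a mapping space of $\cF(A')$, and $F$ makes each such map nullhomotopic. Hence $\varphi_\cU D_0$ lifts to $B'$. As $L_0$ is finite, $\varphi_iD_0$ lifts to $B_i\otimes\Lambda'$ for almost all $i$. Then $\langle\varphi_i\by\rangle$ vanishes, contrary to the hypothesis.

\emph{The ring map.} We argue as in \cite{Pst}. Let $\cS'$ be the stable localization of $\cS(\cF(A'))$ at the maps $\Sigma yP\to y\Sigma P$. Its objects are the functors $X$ for which $X(\Sigma P)\to\Omega X(P)$ is always an equivalence. The sequence
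$$yP\longrightarrow\Sigma^{-1}y\Sigma P\longrightarrow\Sigma^{-2}y\Sigma^2P\longrightarrow\cdots$$
consists of the successive connective covers of the full mapping spectrum $\map_{A'}(-,P)$. Its colimit $\map_{A'}(-,P)$ is local, and is therefore the localization of $yP$. Hence the endomorphism ring spectrum $R$ of the localization of $yA'$ has $\pi_{-d}R=H^d(A')$.

Since $c$ is invertible, the extension of $F$ given by (C) factors through $\cS'$. This yields a ring map $R\to\End_{B'}(B')=B'$. It takes $a\colon A'\to\Sigma^dA'$ to $c^{-d}F(a)=\gamma^{-d}\varphi_\cU(a)$. The same construction for the inclusion $\cF(A')\to\Mod_{A'}$ gives an equivalence $R\to A'$. The composite
$$A\longrightarrow A'\simeq R\longrightarrow B'\longrightarrow B_\cU$$
is the required map, with $\mu=\gamma^{-1}$.
\end{proof}

In the second case the scalar $\gamma$ may be zero. We use spheres once more, to make a functor commute with the shift.

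\begin{proposition}\label{unobs}
There are sequences $\bx^i$ in $H\otimes\Lambda$, $i\in I$, and an ultrafilter $\cU$, depending only on the algebra $H$, with the following properties.
\begin{itemize}
\item[(i)] If $(B,\varphi)$ is marked and unobstructed, then every $\langle\varphi\bx^i\rangle$ vanishes.
\item[(ii)] If $(B_i,\varphi_i)$ are marked and every $\langle\varphi_i\bx^i\rangle$ vanishes, then there is a ring map $(H,0)\to B_\cU$ inducing $\varphi_\cU$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{A diagram.} Let $W=\K s_0\oplus\K s_1$, with $|s_r|=r$, and let $\mathsf s=(\K s_1)^\vee\otimes-$ be the shift. Let $\cE$ be the graded category formed by two copies of $\cV$, with objects $E_0$ and $E_1$, and
$$\cE(E_0,E'_1)=\Hom(E,W\otimes E'),\qquad\cE(E'_1,E_0)=0.$$
For $r=0,1$, the projection $W\to\K s_r$ defines a functor $p_r\colon\cE\to\cV$ with $E_0\mapsto E$ and $E_1\mapsto\K s_r\otimes E$.

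The isomorphisms $E\cong\K s_0\otimes E$ and $E\cong\K s_1\otimes\mathsf sE$ give morphisms $E_0\to E_1$ and $E_0\to(\mathsf sE)_1$ in $h(\cE\otimes H)$, natural in $E\in\cG=\cG(H)$. Let $S$ consist of two copies of $N\cG\times\Delta^1$, with their $0$-ends identified, and with the $1$-end of the second attached to that of the first along $\mathsf s$. The two natural transformations define a diagram $D\colon S\to h(\cE\otimes H)$. Let $L_i\to S$ and $\cU$ be given by Lemma \ref{ultra}.

\emph{Its encoding.} Fix $i$. Choose an odd $a\ge3$ larger than all differences of degrees in the finitely many graded spaces attached to the vertices of $L_i$. Put $d=2a+2$ and $\Lambda'=\Lambda(e_a,e_{a+2},e_{d+1})$. The subspace $W'\subset\Lambda'$ spanned by $e_ae_{a+2}$ and $e_{d+1}$ is a copy of $W[-d]$. So there is a faithful graded functor
$$J\colon\cE\longrightarrow\cV\otimes\Lambda',\qquad E_0\mapsto E,\quad E_1\mapsto E[d],$$
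which identifies $\cE(E_0,E_1')$ with $\Hom(E,E'[d])\otimes W'$. Let $\bx^i$ encode the finite diagram $JD|_{L_i}$ in $\cG(H\otimes\Lambda')$. Then (i) is clear.

If $\langle\varphi_i\bx^i\rangle$ vanishes, then $\varphi_iJD|_{L_i}$ lifts to $B_i\otimes\Lambda'$. The morphisms in such a lift have degree $\le0$. By the choice of $a$, those attached to simplices lying over one end of $S$ involve no generator of $\Lambda'$. Every other simplex starts over the $0$-end and finishes over the $1$-end, and to its morphism we apply the projection $\Lambda'\to W'$. This preserves the equations of the dg nerve, because in each composite one factor lies over a single end. We obtain a lift of $\varphi_iD|_{L_i}$ to $\cE\otimes B_i$.

Under the hypothesis of (ii), $\varphi_\cU D$ therefore lifts to $B=B_\cU$. On the two ends the lift gives functors $f_0,f\colon\cG\to\cF(B)$ over $\varphi_\cU$. Applying $p_0$ to the first cylinder and $p_1$ to the second gives natural transformations $f_0\to f$ and $f_0\to\mathsf s^{-1}f\mathsf s$. These are the canonical isomorphisms on homotopy categories, so they are equivalences. Hence $f\mathsf s\simeq\Sigma f$.

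\emph{The ring map.} By (C), $\mathsf s$ extends to an autoequivalence of $\cS=\cS(\cG)$, and $f$ extends to a colimit preserving functor $\Phi\colon\cS\to\Mod_B$. With $T=\Sigma^{-1}\mathsf s$ we have $\Phi T\simeq\Phi$. So $\Phi$ factors through the coequalizer $q\colon\cS\to\cS''$ of $T$ and the identity, taken in presentable $\infty$-categories.

This coequalizer is the limit of the corresponding diagram of right adjoints \cite[Cor.~5.5.3.4, Thm.~5.5.3.18]{HTT}. That is, $\cS''$ consists of objects $X$ with an equivalence $X\simeq TX$, and $q$ is left adjoint to the forgetful functor, $qX=\bigoplus_{j\in\Z}T^jX$. Let $R$ be the endomorphism ring spectrum of $qy\K$. As $\cG$ is an ordinary category,
$$R\simeq\bigoplus_j(T^jy\K)(\K)=\bigoplus_j\Sigma^{-j}\cG(\K,\mathsf s^j\K),\qquad\text{so that}\qquad\pi_{-j}R=H^j.$$
The functor $\cS''\to\Mod_B$ gives a ring map $R\to B$. It takes $a\in H^j$ to $f(a)=\varphi_\cU(a)$, up to a sign depending only on $j$. The same construction for the inclusion $\cG\to\cF(H)$ gives an equivalence $R\to(H,0)$, with the same signs. This proves (ii).
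\end{proof}

It remains to return from the ultraproduct. Call an isomorphism $H(A)\to H(B)$ \emph{realizable} if it is induced by an equivalence of ring spectra $A\simeq B$. By (B), over $\Q$ this means that it is the linear part of an isomorphism of minimal $A_\infty$ structures.

\begin{lemma}\label{descent}
Let $(B_i,\varphi_i)$ be marked DGA's, and suppose that a ring map $A\to B_\cU$ induces $\mu^{\deg}\varphi_\cU$ with $\mu\in\K_\cU^\times$. Assume that either
\begin{itemize}
\item[(a)] all the $(B_i,\varphi_i)$ are equal, or
\item[(b)] $\K=\Q$, $H$ is finite dimensional and $H^1=0$.
\end{itemize}
Then $\nu^{\deg}\varphi_i$ is realizable for some $i\in I$ and some $\nu\in\K^\times$.
\end{lemma}

\begin{proof}
If $\K$ is finite we are in case (a), and each $H^n(B_i)$ is a finite set. Then $\K_\cU=\K$ and the diagonal $B_i\to B_\cU$ is a quasi-isomorphism, which gives the result.

Let $\K=\Q$. Choose strictly unital minimal $A_\infty$ structures on $H$ and on each $H_i=H(B_i)$. By (B), and after composing with the ultraproduct of $A_\infty$ quasi-isomorphisms $B_i\to H_i$, we get an $A_\infty$ morphism from $H$ to the ultraproduct of the $H_i$, with linear part $\mu^{\deg}\varphi_\cU$. For degree reasons it restricts to the parts of positive degree. It suffices to find an $A_\infty$ isomorphism $H^+\to H_i^+$ with linear part $\nu^{\deg}\varphi_i$.

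Let $C_m$ be the span of the words $[a_1|\cdots|a_k]$ with $\sum|a_j|\le m$ in the bar construction of $H^+$. It is a finite dimensional differential subcoalgebra, and $A_\infty$ morphisms respect these subcoalgebras. Define $C_{m,i}$ likewise for $H_i^+$. Let $X_{m,i}$ be the set of pairs $(\nu,g)$, where $\nu\in\Q^\times$ and $g\colon C_m\to C_{m,i}$ is an isomorphism of differential coalgebras with linear part $\nu^{\deg}\varphi_i$. Such a pair is a solution of a finite system of equations, and this system has a solution in the ultraproduct. So for each $m$, the set $X_{m,i}$ is nonempty for almost all $i$.

In case (b), take $m$ to be twice the top degree of $H$. On the words outside $C_m$, the components of an $A_\infty$ morphism and the equations they satisfy are zero for degree reasons. So any element of $X_{m,i}$ is the required isomorphism.

In case (a), we drop $i$ and show that $\varprojlim X_m\neq\emptyset$. Let $G_m$ be the linear algebraic group of pairs $(\nu,g)$, where $g$ is an automorphism of $C_m$ with linear part $\nu^{\deg}$. Then $G_m(\Q)$ acts simply transitively on $X_m$. For $m'\ge m$, the images of $G_{m'}\to G_m$ form a decreasing sequence of closed subgroups, so they stabilize. The kernel of $G_{m'}\to G_m$ is unipotent and hence has trivial Galois cohomology $H^1$. Therefore $G_{m'}(\Q)$ maps onto the rational points of the image.

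It follows that, for large $m'$, the images of $X_{m'}$ in $X_m$ are nested orbits of one and the same group, so they coincide. Thus $(X_m)$ is a Mittag-Leffler tower of nonempty sets, and its limit is nonempty.
\end{proof}

\begin{theorem}\label{main}
Let $A$, $B$ be connected DGA's of finite type over $\Q$ or a finite field $\K$, and let $\varphi\colon H(A)\to H(B)$ be an algebra isomorphism. The following are equivalent:
\begin{itemize}
\item[(i)] a stable Massey product $\langle\bx\rangle$ of $A$ vanishes if and only if $\langle\varphi\bx\rangle$ vanishes;
\item[(ii)] $\mu^{\deg}\varphi$ is realizable for some $\mu\in\K^\times$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). If $A$ is obstructed, apply Proposition \ref{obs} and Lemma \ref{descent} to the constant family $(B,\varphi)$.

If $A$ is unobstructed, the products $\langle\bx^i\rangle$ of Proposition \ref{unobs} vanish for $A$, and so the $\langle\varphi\bx^i\rangle$ vanish for $B$. Apply part (ii) of that proposition, and Lemma \ref{descent} with source $(H,0)$, to the constant families $(A,\id)$ and $(B,\varphi)$. This gives equivalences $(H,0)\simeq A$ and $(H,0)\simeq B$ inducing $\nu_1^{\deg}$ and $\nu_2^{\deg}\varphi$. Take $\mu=\nu_2/\nu_1$.

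(ii)$\Rightarrow$(i). On each homogeneous class of $H(B)\otimes\Lambda$, the map $\mu^{\deg}\otimes1$ differs by a nonzero scalar from the map induced by the automorphism $1\otimes\mu^{-\deg}$ of $B\otimes\Lambda$. So it preserves and reflects vanishing, and we may assume that $\varphi$ itself is realizable. Over $\Q$, the result then follows from invariance under quasi-isomorphisms.

For a finite field, let $M$ be a product of odd spheres with cohomology $\Lambda'$. Its cochain DGA is quasi-isomorphic to $\Lambda'$, so the ring spectrum of $A\otimes\Lambda'$ is the function spectrum $A^M$. An equivalence $A\simeq B$ realizing $\varphi$ gives an equivalence $A^M\simeq B^M$. It induces $\varphi\otimes1$, since the generators of $\Lambda'$ come from the stable cohomotopy of $M$. Hence $\cF(A\otimes\Lambda')\simeq\cF(B\otimes\Lambda')$ over $\varphi$, and we conclude by Remark \ref{cube}.
\end{proof}

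\begin{remark}
The scalar $\mu$ cannot be omitted. Over $\Q$, the automorphism $2^{\deg}$ always satisfies (i). It is not realizable if some triple product consists of a single nonzero class.
\end{remark}

\begin{corollary}\label{spaces}
Let $X$, $Y$ be connected spaces with finite Betti numbers. They have isomorphic Sullivan minimal models if and only if some algebra isomorphism $H^*(X;\Q)\to H^*(Y;\Q)$ matches the vanishing Massey products of $X\times SU(N)$ with those of $Y\times SU(N)$ for all $N$. For nilpotent spaces, this happens if and only if $X$ and $Y$ have the same rational homotopy type.
\end{corollary}

\begin{proof}
The algebra $A_{PL}(X)\otimes\Lambda(e_3,\dots,e_{2N-1})$ is a model of $X\times SU(N)$. By Theorem \ref{main}, such an isomorphism exists if and only if $A_{PL}(X)$ and $A_{PL}(Y)$ are quasi-isomorphic as associative DGA's. By \cite[Thm.~A]{CPRW}, commutative DGA's over $\Q$ which are quasi-isomorphic as associative DGA's are so as commutative DGA's. The rest is Sullivan's theory \cite{Sul}.
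\end{proof}

\section{Detecting formality and finite homotopy types}

From now on $\K=\Q$. The first part of Proposition \ref{obs} provides a product which is actually defined, and this gives the following.

\begin{theorem}\label{formal}
A connected DGA $A$ of finite type is formal if and only if all its defined stable Massey products vanish. A connected space $X$ with finite Betti numbers is formal if and only if every defined Massey product of every $X\times SU(N)$ vanishes.
\end{theorem}

\begin{proof}
If $A$ is formal, so is $A\otimes\Lambda$, and its defined products vanish. Conversely, if these products vanish, then $A$ is unobstructed by Proposition \ref{obs}. It is then formal by Proposition \ref{unobs} and Lemma \ref{descent}. For spaces, associative and commutative formality agree \cite{Saleh,CPRW}.
\end{proof}

Letting the $B_i$ vary with $i$ reduces the infinite families of \S3 to a single member.

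\begin{theorem}\label{two}
Let $A$ be a connected DGA whose cohomology $H$ is finite dimensional, with $H^1=0$.
\begin{itemize}
\item[(i)] There is a sequence $\bx$ in $H\otimes\Lambda$, depending only on $H$, such that a marked DGA $(B,\varphi)$ is formal if and only if $\langle\varphi\bx\rangle$ vanishes.
\item[(ii)] If $A$ is not formal, there are sequences $\bx$, $\by$ in $H\otimes\Lambda$ such that a DGA $B$ is quasi-isomorphic to $A$ if and only if it has a marking $\varphi$ for which $\langle\varphi\bx\rangle$ vanishes and $\langle\varphi\by\rangle$ does not.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take the $\bx^i$ of Proposition \ref{unobs}. They vanish for $(H,0)$, which is unobstructed. So their consecutive products are zero, and they vanish for every formal marked DGA. Suppose that for each $i$ there were a non-formal $(B_i,\varphi_i)$ with $\langle\varphi_i\bx^i\rangle$ vanishing. By Proposition \ref{unobs}(ii) and Lemma \ref{descent}(b), some $B_i$ would be formal, a contradiction. Hence one of the $\bx^i$ has the required property.

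(ii) As in the proof of Theorem \ref{formal}, $A$ is obstructed. Take $\by$ and the $\bx^i$ from Proposition \ref{obs}. For each $i$ the stated condition is necessary. If it were sufficient for no $i$, we could choose counterexamples $(B_i,\varphi_i)$ for all $i$. By Proposition \ref{obs} and Lemma \ref{descent}(b), some $B_i$ would be quasi-isomorphic to $A$, again a contradiction.
\end{proof}

The statement for finite complexes in the introduction follows as in Corollary \ref{spaces}. We finish by showing that the factor $\Lambda$ does more than convert matric products into ordinary ones.

\begin{example}\label{ex}
Let $H=\Q[x_1,x_2,x_3,x_4]$, with $|x_r|=2$. Its Hochschild cohomology is $HH^n(H,H)=H\otimes\Lambda^n(\partial_1,\dots,\partial_4)$, which is zero for $n>4$. Hence there is no obstruction to extending $m_3=0$ and a cocycle $m_4$ representing $x_1^3\,\partial_1\partial_2\partial_3\partial_4$ to a minimal $A_\infty$ structure on $H$. Let $A$ be a DGA model of it. As $H$ is evenly graded, the non-vanishing of $[m_4]$ is invariant under $A_\infty$ isomorphisms, so $A$ is not formal.

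We claim that nevertheless every diagram in $\cG(H)$ lifts to $A$. Let $\mathcal Z\subset\cG(H)$ be the linear category with objects $\Z$ and $\mathcal Z(i,j)=H^{j-i}$. By additivity, it is enough to lift its inclusion to an $A_\infty$ functor $\mathcal Z\to\cF(A)$. The obstructions lie in $HH^n(\mathcal Z,M_n)$ for $n\ge3$, where $M_n(i,j)=H^{j-i+2-n}$. This group is zero for $n=3$ by parity, and for $n>4$ by the Koszul resolution.

The same resolution identifies $HH^4(\mathcal Z,M_4)$ with the functions $\Z\to H^6$, modulo sums of functions
$$j\longmapsto x_r\bigl(g(j+2)-g(j)\bigr),\qquad g\colon\Z\to H^4.$$
Up to a nonzero scalar, the obstruction is the constant function $x_1^3$. It has this form, with $r=1$ and $g(j)=jx_1^2/2$, which proves the claim.

By Remark \ref{cube}, all defined matric Massey products of $A$ vanish. By Theorem \ref{formal}, some defined ordinary Massey product of $A\otimes\Lambda$ does not.
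\end{example}

\end{document}
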